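# Forecasting the selected pattern in a large ring of Kuramoto oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two methods for forecasting the final state of a ring of $N$ identical Kuramoto oscillators, previously compared numerically, are analyzed rigorously for random initial phases and $N\to\infty$. Uniformly in time, the generalized order parameters approach Bessel functions of one decaying amplitude. Order appears at time $N^2\log N/(8\pi^2K)$, with Gumbel fluctuations of size $N^2/K$. The forecast based on the derivatives of the order parameters has a failure probability tending to zero, despite the saddle points. The forecast based on a threshold has a sharp transition: its success probability tends to one above the threshold $0.5818\ldots$ and to zero below it.

## 1. Introduction

Coupled phase oscillators [1] are a standard setting for studying how a multistable system chooses among its attractors. The simplest example is a ring of identical oscillators with nearest-neighbor coupling,

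$$\dot\theta_j=\omega_0+K[\sin(\theta_{j-1}-\theta_j)+\sin(\theta_{j+1}-\theta_j)],\qquad j\in\mathbb Z_N .$$

Its attractors are twisted states, with constant phase shift $p_m=2\pi m/N$ and $|m|<N/4$.

Most earlier work concerns how often each state is selected. A Gaussian law for $m$ was proposed in [2], questioned in [3] and supported in [4]. Groisman et al. [5] gave a partly rigorous argument that the winding number freezes early and is therefore Gaussian. For monotone couplings, where the winding number is conserved, the law is proved in [6].

Dénes, Sándor and Néda [7] asked how the outcome of a single run can be forecast. They used the $N$ order parameters

$$r_m=\Big|\frac1N\sum_j e^{i(\theta_j-p_mj)}\Big|,\qquad m\in\mathbb Z_N .$$

Their *threshold method* announces the first $m$ for which $r_m$ exceeds $1-\varepsilon$, at a time $t_\varepsilon$. Their *derivative method* announces $m$ when $r_m$ is the only increasing order parameter, which first happens at a time $t_s$. From simulations they concluded that saddle points limit the forecast and give the derivative method a nonzero failure rate.

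Here both methods are solved for large $N$. We set $K=1$ by rescaling time and take independent uniform initial phases. "With high probability" (w.h.p.) means with probability tending to one. Let $m^*$ be the final winding number, $w_m=d(r_m^2)/dt$ and $\lambda=4\sin^2(\pi/N)$. The Bessel function $J_1$ has its maximum at $a_c=1.8411\ldots$, where $J_1(a_c)=0.5818\ldots$. We prove three statements.

**(a) Profile.** There are a constant $\sigma>0$ and a random amplitude $A(t)=A(0)e^{-\lambda t}$ such that

$$\sup_{t\ge0}\ \max_{|k|\le N/2}\ \big|\,r_{m^*+k}(t)-|J_k(A(t))|\,\big|\to0\quad\text{in probability.}\tag{1}$$

The time $T(a)$ at which $A=a>0$ satisfies

$$\mathbb P\Big(\frac{8\pi^2T(a)}{N^2}-\log N>x\Big)\to\exp\Big(-\frac{\pi^2a^2}{\sigma^2}e^x\Big).\tag{2}$$

**(b) Threshold method.** If $J_1(a_c)<1-\varepsilon<1$, the forecast is correct w.h.p., and $t_\varepsilon=T(a_\varepsilon)+o(N^2)$ where $J_0(a_\varepsilon)=1-\varepsilon$. If $0<1-\varepsilon<J_1(a_c)$, it is wrong w.h.p.

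**(c) Derivative method.** W.h.p. $T(a_c)-o(N^2)\le t_s<\infty$, and whenever exactly one order parameter is increasing, it is $r_{m^*}$. If "increasing" is read with finite resolution, as $w_m>N^{-\beta}$ for any fixed $\beta\ge3$, the forecast is again correct w.h.p. and $t_s=T(a_c)+o(N^2)$.

Some ideas are borrowed. The invariance of acute phase shifts, and its combination with locality, come from [5]. The scales $t^{1/2}$ and $t^{1/4}$, and the reading of the structure factor as the distribution of the phase gradient, appear in the continuum theory of Rutenberg and Bray [8]. A slowest Fourier mode produces the same time scale $N^2\log N$ in the exclusion process on a cycle [9].

## 2. Emergent patterns

### 2.1. Phase shifts

Put $u_j=\theta_j-\omega_0t$, $\eta_j=u_j-u_{j-1}$, $s_j=\sin\eta_j$ and $c_j=\cos\eta_j$. With $\nabla f_j=f_{j+1}-f_j$ and the lattice Laplacian $\Delta$,

$$\dot u=\nabla s,\qquad\dot\eta=\Delta s .$$

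We write $\langle f\rangle$ for the average over the ring and $\|f\|=\langle|f|^2\rangle^{1/2}$. The letters $C,c$ denote positive constants, and $O(t^{-\infty})$ means decay faster than every power.

Any $N-1$ of the initial shifts are independent and uniform. We also use two auxiliary systems in which all initial shifts are independent and uniform. They are the *chain*, with $j\in\mathbb Z$, and the *free ring*, with $j\in\mathbb Z_n$ and no condition on $\sum\eta_j$.

Call edge $j$ *acute* if $c_j\ge0$ and *obtuse* otherwise. Since $-2-2s_j\le\dot\eta_j\le2-2s_j$, scalar comparison shows that an acute edge stays acute. Let $\tau_j\le\infty$ be the first time at which edge $j$ is acute. Define

$$y_j=\eta_j-\pi n_j,\qquad\xi_j=y_j(0),$$

where the integer $n_j$ is chosen so that $|y_j|\le\pi/2$ at all late times. It is even if $\tau_j<\infty$ and odd otherwise. We always have $|y_j|\le3\pi/2$, and $\mathbb E\xi_j=0$ by the symmetry $\eta\to-\eta$.

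Suppose all edges of the ring become acute. The flow is a gradient flow, and its acute equilibria have equal shifts. Therefore

$$y_j(t)\to\alpha:=\langle\xi\rangle=2\pi m^*/N .$$

In this case we lift $u$ to $\mathbb Z$ so that $u_j-u_{j-1}=y_j$.

### 2.2. Locality

Let two solutions have the same initial shifts within distance $d\ge30t$ of $j$. Iterating the integral equation $d$ times gives

$$|\eta_j-\tilde\eta_j|\le2(4t)^d/d!\le2e^{-d}\quad\text{on }[0,t].\tag{3}$$

On the free ring, Liouville's formula makes the density at time $t$ proportional to $\exp(2\int_0^t\sum_jc_j)$. The backward flow over a time $t'$ is $e^{4t'}$-Lipschitz in $\ell^1$. Hence the log-density is $e^{4t}$-Lipschitz in each coordinate. Condition $q$ coordinates to lie in intervals of length at least $\pi$, and fix the others. Their joint density is then at most

$$(2e^{4t})^q.\tag{4}$$

The one-edge marginal bound passes to the chain by (3). So if one solution in (3) is the random chain or free ring, then $\eta_j(t)$ and $\tilde\eta_j(t)$ lie in the same acute or obtuse interval, except with probability $Ce^{-d/2}$.

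We also need a local energy estimate. For $L\ge1$ and $\omega_j=e^{-|j|/L}$, set

$$H=\sum_{j\in\mathbb Z}\omega_j(1-c_j),\qquad F=\sum_{j\in\mathbb Z}\omega_j\dot u_j^2 .$$

Summation by parts gives $\dot H=-F-\sum\dot u_js_{j+1}\nabla\omega_j$. Also $s_0^2=-\sum_{j\ge0}\nabla(\omega s^2)_j$. Using $|\nabla\omega|\le C\omega/L$ and $s^2\le2(1-c)$, we obtain

$$\dot H\le-\tfrac12F+CL^{-2}H,\qquad s_0^2\le C\big(H/L+\sqrt{HF}\big).\tag{5}$$

### 2.3. Effective initial data

Every saddle has an edge with $c_j\le0$. Appendix A proves that obtuse edges are short-lived: on the chain,

$$b(t):=\mathbb P(\tau_0>t)=O(t^{-\infty}).\tag{6}$$

By locality and a union bound, for every $\delta>0$ all edges of the ring are w.h.p. acute at time $N^\delta$.

Let $\xi_j^{(R)}$ be the conditional expectation, on the chain, of $\xi_j$ given the initial shifts within distance $R$ of $j$. Locality at time $R/30$ and (6) give $\|\xi_j-\xi_j^{(R)}\|_{L^p}=O(R^{-\infty})$ for every $p<\infty$. The same holds on the ring, with the same local functions, for $R\le N/4$.

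Telescope over dyadic $R$. At each level, split the sites into $O(R)$ classes of independent variables and apply the Marcinkiewicz–Zygmund inequality. For deterministic weights with Euclidean norm $|a|_2$, this gives

$$\Big\|\sum a_j\xi_j\Big\|_{L^p}\le C_p|a|_2,\qquad\Big\|\sum a_j(\xi_j-\xi^{(R)}_j)\Big\|_{L^p}\le\frac{C_p}{R}|a|_2.\tag{7}$$

Suppose $|a|_2^2\to q$ and $|\nabla a|_2\to0$ as $N\to\infty$. The central limit theorem for finitely dependent variables, followed by $R\to\infty$, yields

$$\sum a_j\xi_j\Rightarrow\mathcal N(0,\sigma^2q),\qquad\sigma^2=\sum_{j\in\mathbb Z}\mathbb E\,\xi_0\xi_j.\tag{8}$$

We check that $\sigma>0$. On the chain the covariances decay faster than every power, so $\mathrm{Var}(\xi_1+\dots+\xi_n)=\sigma^2n+O(1)$. If $\sigma=0$, these sums are bounded in $L^2$. Then $\xi_j=h_j-h_{j-1}$, where the $h_j$ are the shifts of one $L^2$ function of the initial data [10]. Hence

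$$e^{i(\eta_1(0)+\dots+\eta_n(0))}e^{-i(h_n-h_0)}=1 .$$

Approximate $h_0$ and $h_n$ by local functions and take $n$ large. Integration over a middle shift shows that the left side has mean close to zero, a contradiction.

## 3. Dynamics of the system

Let $U=e^{t\Delta}u(0)$ and $v=e^{t\Delta}\xi$, so that $v_j=U_j-U_{j-1}$. Put $\hat\xi_n=N^{-1/2}\sum_j\xi_je^{-ip_nj}$. This mode decays at rate $\lambda_n=4\sin^2(\pi n/N)$, and $\lambda_n\ge4n^2\lambda/\pi^2$ for $|n|\le N/2$. The first harmonic of $U_j-\alpha j$ is $A(t)\cos(p_1j+\varphi)$, where

$$A(t)=\frac{|\hat\xi_1|\,e^{-\lambda t}}{\sqrt N\sin(\pi/N)} .$$

By (8), $|\hat\xi_1|^2/\sigma^2$ converges in law to a standard exponential variable. This proves (2).

The rest of this section shows that neither method makes an announcement while $A$ is large. Precisely, for every sequence $a_N\to\infty$, w.h.p. and simultaneously for all $0\le t\le T(a_N)$,

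$$\max_mr_m=o(1),\qquad\text{and at least two of the }w_m\text{ exceed }N^{-3}.\tag{9}$$

We use the identity

$$G_l:=\big\langle e^{i(u_{j+l}-u_j)}\big\rangle=\sum_mr_m^2e^{ip_ml}.\tag{10}$$

In particular $\sum r_m^2=1$ and $\sum w_m=0$.

### 3.1. Early times

We first bound the dissipation $D(t)=\mathbb E\dot u_0^2$ of the chain from below. We have $D(0)=1$ and $\dot D=-2\mathbb E\,c_0\dot\eta_0^2\ge-8D$, which handles bounded times.

For large $t$, the sum $y_1+\dots+y_n$ differs from its initial value by at most $4t$. Taking $n\approx Ct^2$ and using $\sigma>0$ gives $\|y_0(t)\|_{L^2}\ge c/t$. By (6), the same bound holds for $s_0(t)$. For $l=61\lceil t\rceil$, the centered variables $s_0$ and $s_l$ have exponentially small covariance, by (3). Thus $l\sqrt D\ge\|s_l-s_0\|_{L^2}\ge c/t$, and

$$D(t)\ge c(1+t)^{-4}.$$

Now let $t\le t_1:=N^{1/20}$. Up to errors $O(e^{-t_1})$, both $\dot u_j^2$ and $e^{iu_j}$ depend on $O(t_1)$ neighboring initial phases. Rotation invariance gives $\mathbb Ee^{iu_j}=0$. Apply Hoeffding's inequality to each of $O(t_1)$ independent classes, and take a union bound over $m$ and a time grid of mesh $1/N$. W.h.p., throughout $[0,t_1]$,

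$$\max_mr_m\le CN^{-2/5},\qquad\|\dot u\|^2\ge cN^{-1/5}.$$

Note that $|w_m|\le4r_m$. If at most one $w_m$ exceeded $N^{-3}$, we would have

$$\|\dot u\|^2=\mathrm{Re}\,\dot G_1=\sum_mw_m(1+\cos p_m)\le8\max_mr_m+2N^{-2}.$$

This contradicts the previous bounds, so (9) holds on $[0,t_1]$.

### 3.2. Reduction to the heat equation

Write $X\lesssim Y$ if, for every $\delta>0$, w.h.p. $X\le N^\delta Y$ throughout the stated range of times. Let $t_0=N^\delta$ with $\delta$ arbitrarily small. By (6) and (7), w.h.p. all edges are acute at $t_0$, and every sum of $l\le N$ consecutive $\xi_j$ has modulus at most $N^\delta\sqrt l$. On this event the following argument is deterministic and applies to every choice of origin.

Take $2t_0\le L^2\le N^2\log N$ and put $W=\sum\omega_j(u_j-u_0(0))^2$. Since $|\dot u_j|\le2$, we have $W(t_0)\le CN^{2\delta}(L^2+L^3/N)$. Summation by parts gives

$$\dot W=-2\sum\omega_js_jy_j-2\sum s_j\,(u_{j-1}-u_0(0))\,\nabla\omega_{j-1},$$

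$$\dot F=-2\sum\omega_jc_j\dot y_j^2-2\sum c_j\dot y_j\dot u_{j-1}\nabla\omega_{j-1}.$$

On acute edges $sy\ge s^2\ge1-c$ and $0\le c\le1$. Hence, after $t_0$,

$$\dot W\le-H+CL^{-2}W,\qquad\dot F\le CL^{-2}F .$$

Together with (5), this shows that $W+(t-t_0)H+(t-t_0)^2F/4$ has logarithmic derivative at most $CL^{-2}$. At $t=L^2$ we get $H+tF\le CN^{3\delta}$.

Now use the second inequality in (5), and also average $F$ over the origin. Since $\delta$ is arbitrary, and $y$ and $\dot u$ are bounded, for all $t\le N^2\log N$

$$\|y\|_\infty\lesssim(1+t)^{-1/4},\qquad\|\nabla s\|\lesssim(1+t)^{-3/4}.$$

Let $g=\sin y-y$. Then $\|g\|_\infty\lesssim(1+t)^{-3/4}$. For $t\ge t_1/2$ we have $\|\nabla y\|\le2\|\nabla s\|$, and therefore $\|\nabla g\|\lesssim t^{-5/4}$. Duhamel's formula reads

$$u-U=\int_0^t\nabla e^{(t-t')\Delta}g(t')\,dt' .$$

The kernel of $\nabla^ke^{t\Delta}$ has $\ell^1$ norm $O((1+t)^{-k/2})$. For $t_1\le t\le N^2\log N$ it follows that

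$$\|u-U\|_\infty\lesssim t^{-1/4},\qquad\|y-v\|_\infty\lesssim t^{-3/4},\qquad\|\nabla y-\nabla v\|+\|\dot u-\dot U\|\lesssim t^{-5/4}.\tag{11}$$

For the last bound, split the integral at $t/2$ and move one difference onto $g$ in the later half. Smoothing from time $t/2$ also gives $\|\nabla^kv\|_\infty\lesssim t^{-1/4-k/2}$.

### 3.3. From phase shifts to order parameters

Consider a sequence of configurations with $\|y\|_\infty\to0$, and scales $\kappa\to0$ and $\nu>0$, such that

$$\begin{gathered}\|y-v\|_\infty=o(\kappa),\qquad\|\nabla v\|_\infty=o(\kappa^2),\qquad\|\nabla v\|=O(\nu),\\ \|\nabla y-\nabla v\|=o(\nu),\qquad\|\nabla^2v\|=o(\kappa\nu).\end{gathered}\tag{12}$$

Put $E_j=e^{i(u_{j+l}-u_j)}$ and $Y_j=y_{j+l}-y_j$. Summation by parts gives

$$\dot G_l=-i\big\langle(s_{j+l}-s_j)(1-e^{-iY_j})E_j\big\rangle=\big\langle Y_j^2E_j\,(1+O(\|y\|_\infty))\big\rangle .$$

Thus $|\dot G_l|\le Cl^2\nu^2$ for every $l$. For $|l|=O(1/\kappa)$, conditions (12) give $E_j=e^{ilv_j}+o(1)$ uniformly in $j$, and $\|Y-l\nabla v\|=o(\nu/\kappa)$. For these $l$,

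$$G_l=\langle e^{ilv}\rangle+o(1),\qquad\dot G_l=l^2\langle(\nabla v)^2e^{ilv}\rangle+o(\nu^2/\kappa^2).$$

Fix $\psi\in C_c^\infty(\mathbb R)$ and a center $\bar p\to0$. Let $\Psi$ be the $2\pi$-periodic extension of $\psi((p-\bar p)/\kappa)$. Its Fourier coefficients are $O(\kappa(1+\kappa|l|)^{-4})$. Summing (10) and its time derivative against them, and writing $V_j=(v_j-\bar p)/\kappa$, we find

$$\sum_mr_m^2\Psi(p_m)=\langle\psi(V)\rangle+o(1),\qquad\frac{\kappa^2}{\nu^2}\sum_mw_m\Psi(p_m)=-\big\langle\psi''(V)(\nabla v/\nu)^2\big\rangle+o(1).$$

Suppose also that $\nu/\kappa\ge1/N$. Then (9) follows from two properties:

- **(P1)** The empirical law of $V$ converges to a probability law without atoms.
- **(P2)** For two functions $\psi\ge0$ with disjoint supports, $\langle\psi''(V)(\nabla v/\nu)^2\rangle$ has a negative limit.

Indeed, by (P1) the measure with masses $r_m^2$ at $(p_m-\bar p)/\kappa$ has an atomless limit, so its largest mass tends to zero. By (P2), each of the two sums $\sum w_m\Psi(p_m)$ is at least $cN^{-2}$. Each has only $o(N)$ nonzero terms, so each contains a $w_m>N^{-3}$.

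### 3.4. Intermediate times

**Case (i): $t_1\le t\le\mu_NN^2$, for any $\mu_N\to0$.** We may assume $\mu_N\ge1/N$. Take $\bar p=0$, $\kappa=t^{-1/4}$ and $\nu=t^{-3/4}$. By (8), the pair $(V_j,\nabla v_j/\nu)$ converges to a pair $(Z,Z')$ of nondegenerate centered Gaussians. They are independent, because the two rescaled kernels have scalar product $O(t^{-1/2})$.

Let $\Phi(x,x')$ be one of $\psi(x)$, $\psi''(x)x'^2$ and $x'^2$. Put $f(t)=\langle\Phi(V,\nabla v/\nu)\rangle$ and $f_0=f-\mathbb Ef$. The moment bounds (7) give $\mathbb Ef\to\mathbb E\Phi(Z,Z')$ uniformly in this time range, and $\mathbb E|t\dot f_0|^2\le C$.

Cut the heat kernels at distance $R=(N\sqrt t)^{1/2}$ and replace $\xi$ by $\xi^{(R)}$. By (7), this changes each term of $f$ by $O(\sqrt t/R)$ in $L^2$. The new terms have dependence range $O(R)$. Hence

$$\|f_0\|_{L^2}\le C\big(\sqrt t/R+\sqrt{R/N}\big)\le C(\sqrt t/N)^{1/4}.$$

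Integrating over the time range,

$$\mathbb E\sup f_0^2\le\mathbb E\int\big(f_0^2+2|f_0|\,|t\dot f_0|\big)\frac{dt}t\le C\mu_N^{1/8}\to0 .$$

So the spatial averages converge to their Gaussian values uniformly in time. With (11), this gives (12) and (P1). For (P2), choose two nonzero $\psi\ge0$ with disjoint supports in the interval where the density of $Z$ is strictly concave. Two integrations by parts give $\mathbb E\psi''(Z)<0$.

**Case (ii): $\mu N^2\le t\le T(a_N)$, for fixed $\mu>0$.** By (7) and (8), the event

$$|\hat\xi_1|\ge\gamma,\qquad|\hat\xi_n|\le|n|/\gamma\quad(0<|n|\le N/2)\tag{13}$$

has probability at least $1-C\gamma^2-o(1)$. From now on we work on this event and let $\gamma\to0$ last.

Take $\bar p=\alpha$, $\kappa=A/N$ and $\nu=A/N^2$. Then $V_j$ is the value at $x=j/N$ of

$$N\sin(\pi/N)\sum_{n\ne0}\frac{\hat\xi_n}{|\hat\xi_1|}e^{-(\lambda_n-\lambda)t}e^{2\pi inx}.$$

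The coefficients are $O(|n|e^{-c\mu n^2})$, and the first has modulus tending to $\pi$. Every sequence of such functions therefore has a subsequence converging, with all derivatives, to a nonconstant real-analytic periodic function $\mathcal V$. It suffices to verify (9) along these subsequences. Conditions (12) follow from (11) and $a_N\le A\le C\sqrt N$. Property (P1) holds because $\mathcal V$ has finite level sets.

The limit in (P2) is

$$\int_0^1\psi''(\mathcal V)\,\mathcal V'^2\,dx=\int\psi''(p)\,\Gamma(p)\,dp,\qquad\Gamma(p)=\sum_{\mathcal V(x)=p}|\mathcal V'(x)| .$$

The function $\Gamma$ is continuous and vanishes at $p_+=\max\mathcal V$. Suppose the integral were nonnegative for all $\psi\ge0$ supported in some neighborhood of $p_+$. Then $\Gamma$ would be convex there, so $\Gamma(p)\le C(p_+-p)$ just below $p_+$. This gives $|\mathcal V'|\le C(p_+-\mathcal V)$ near a maximum point. By Gronwall's inequality $\mathcal V$ would be constant there, which is impossible.

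So some $\psi\ge0$ supported near $\max\mathcal V$ gives a negative integral. The same holds near $\min\mathcal V$, which proves (P2).

Case (ii) holds for every fixed $\mu$, hence for some $\mu_N\to0$. Together with case (i) and Section 3.1, this proves (9).

## 4. Predicting the final stationary state

### 4.1. The order parameters

Put $x_j=u_j-\alpha j$, and let $A$ range over a compact subset of $(0,\infty)$. Then $\lambda t=\frac12\log N+O(1)$. Since $\lambda_2/\lambda\to4$, (13) shows that the harmonics $|n|\ge2$ of $U_j-\alpha j$ and of $\dot U/\lambda$ sum to $O(N^{-1/2})$. By (11),

$$\begin{aligned}x_j&=\langle x\rangle+A\cos(p_1j+\varphi)+O(N^{-1/3}),\\ \dot x_j/\lambda&=-A\cos(p_1j+\varphi)+O(N^{-1/3}).\end{aligned}\tag{14}$$

The first error is uniform in $j$, and the second is in the norm $\|\cdot\|$. The expansion $e^{iA\cos z}=\sum_ki^kJ_k(A)e^{ikz}$ now gives, uniformly in $|k|\le N/2$,

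$$r_{m^*+k}=|J_k(A)|+o(1),\qquad w_{m^*+k}=-2\lambda\,[AJ_k(A)J_k'(A)+o(1)].\tag{15}$$

By a diagonal argument, (15) and the conclusions drawn from it below hold on $1/a_N\le A\le a_N$ for some slowly growing $a_N$.

Before $T(a_N)$, both terms in (1) are small, by (9) and the uniform decay of $J_k$ recalled below. After $T(1/a_N)$ we use a maximum principle. At a maximum of $x$ we have $y_{j+1}\le\alpha\le y_j$, so $\dot x_j\le0$, and the reverse holds at a minimum. Thus $\max x-\min x$ does not increase and remains $o(1)$. Hence $r_{m^*}=1-o(1)$, and all other $r_m$ are $o(1)$. This proves **(a)**.

### 4.2. The threshold method

Let $j_k$ and $j_k'$ be the first positive zeros of $J_k$ and $J_k'$. We use these known facts [11, 12]:

- $\sup|J_k|$ decreases with $k\ge0$, while $k^{1/3}\sup|J_k|$ increases.
- $|J_0(a)|\le\sqrt{2/(\pi a)}$, and $|J_k(a)|\le a^{-1/3}$ for all $k$.
- $j_k'>\sqrt{k(k+2)}$ for $k\ge1$.
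- From tables, $|J_0|<0.403$ on $[a_c,\infty)$, and $J_3(4.2)>0.434$.

Suppose $1-\varepsilon>J_1(a_c)$. No $|J_k|$ with $k\ne0$ reaches the threshold, and $|J_0|$ crosses it only at $a_\varepsilon$. So (1) gives the first half of (b).

For the second half, put $S(a)=\sup_{a'\ge a}\max_k|J_k(a')|$. This function is continuous, nonincreasing and tends to zero. We claim that

$$|J_0(a)|<S(a)\qquad(a\ge a_c).\tag{16}$$

For $a\le4.2$ this follows from the tabulated values. For $k\ge3$ we have $\sup|J_k|>0.625\,k^{-1/3}$, and the supremum is attained beyond $\sqrt{k(k+2)}$. On $[4.2,\sqrt{24}]$ take $k=4$, which gives $S>0.393$, whereas $|J_0|<0.390$. On $[\sqrt{k^2-1},\sqrt{k(k+2)}]$ with $k\ge5$, it suffices that

$$0.625\,k^{-1/3}>\sqrt{2/\pi}\,(k^2-1)^{-1/4}.$$

At $k=5$ the left side exceeds $0.365$ and the right side is below $0.361$. Their ratio increases with $k$, so (16) holds.

Now let $1-\varepsilon<J_1(a_c)$, and let $a^*>a_c$ be the smallest $a$ with $S(a)\le1-\varepsilon$. By (16), for some $a$ slightly below $a^*$,

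$$\sup_{[a,\infty)}|J_0|<1-\varepsilon<S(a).$$

By (1), w.h.p. some order parameter has crossed the threshold by time $T(a)$, while $r_{m^*}$ has not. This proves **(b)**.

### 4.3. The derivative method

For $k\ge1$ we have $J_kJ_k'<0$ on $(j_k',j_k)$. Consecutive intervals overlap, because $j_k<j_{k+1}$ and

$$J_{k+1}'(j_k)=-(k+1)J_{k+1}(j_k)/j_k<0 .$$

They therefore cover $(a_c,\infty)$. By (15), for $A$ in a compact subset of this interval, some pair $w_{m^*\pm k}$ exceeds $c\lambda$. With (9), w.h.p. no announcement occurs before $T(a)$, for any fixed $a>a_c$. This holds for the exact method and for every resolution $N^{-\beta}$ with $\beta\ge3$.

Next, $a_c<2<j_0=2.40\ldots$, so (15) gives $w_{m^*}\ge c\lambda$ from $T(2)$ to $T(1/2)$. After that, $\max x-\min x<\pi/2$ by the maximum principle. Write $\langle e^{ix}\rangle=r_{m^*}e^{i\chi}$, with $\chi$ between $\min x$ and $\max x$. Summation by parts gives

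$$\dot r_{m^*}=\big\langle(\sin y_j-\sin\alpha)\,[\sin(x_j-\chi)-\sin(x_{j-1}-\chi)]\big\rangle .$$

Both factors have the sign of $y_j-\alpha=x_j-x_{j-1}$. The equilibrium is not reached in finite time, so $\dot r_{m^*}>0$. Thus $r_{m^*}$ increases at all times after $T(2)$, and the exact method can only announce $m^*$.

It remains to show that it does make an announcement. Modulo rotations, the final state is a sink of an analytic system, with real eigenvalues $-\lambda_n\cos\alpha<0$. By the Poincaré–Dulac theorem [13], the flow near it is analytically conjugate to a polynomial normal form. The solutions of that form are polynomials in $t$ times real decaying exponentials. Hence each $w_m(t)$ either vanishes identically or is asymptotic to a nonzero multiple of some $t^qe^{-\Lambda t}$.

As a function on phase space, $w_m$ is analytic. It is not identically zero, since $r_m$ decays near any other sink. So $w_m(0)\ne0$ almost surely, and $w_m(t)$ eventually has a fixed nonzero sign. For $m\ne m^*$ that sign is negative, because $r_m\to0$. Therefore $t_s<\infty$.

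Finally, Appendix B shows that at time $T(a)$, for any fixed $a<a_c$, only $w_{m^*}$ exceeds $N^{-\beta}$. With finite resolution this gives $t_s=T(a_c)+o(N^2)$. The announcement is correct, because $w_{m^*}\ge c\lambda$ around that time. This proves **(c)**.

For every reliable threshold, the finite-resolution derivative method is therefore the faster of the two:

$$t_\varepsilon-t_s=\frac{N^2}{4\pi^2}\log\frac{a_c}{a_\varepsilon}+o(N^2).$$

The saving is a fraction of order $1/\log N$ of either time.

## 5. Conclusion

The errors caused by saddle points, found in [7], have vanishing probability on large rings. The derivative method is asymptotically always right. The threshold method is asymptotically right above $\max J_1$ and wrong below it, and these errors come from the slowest diffusive mode. Both methods are slow: the winding number can be read off once all shifts are acute [5], which by (6) happens w.h.p. before any fixed positive power of $N$.

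The results are asymptotic and give no rate for the failure probabilities. The constant $\sigma$ is not evaluated. For the derivative method with infinite resolution, we proved correctness, termination and the lower bound on $t_s$, but not the matching upper bound.

## Appendix A

Here we prove (6).

**Step 1: obtuse edges expand volume.** On the free ring let $B(t)=\{k:\tau_k>t\}$. Fix $T>t\ge0$ and put $\bar\tau_k=\min(\tau_k,T)$. We show that

$$\mathbb E\prod_{k\in B(t)}\frac{\exp\int_t^{\bar\tau_k}(2|c_k|-1)}{42\,e^{4t}(1+\bar\tau_k)^2}\le1.\tag{A.1}$$

Condition on $B=B(t)$ and on the acute shifts at time $t$. The obtuse shifts form a point of the box $(\pi/2,3\pi/2)^B$. Divide the box into classes according to the fate of each edge: it exits before $T$ through one end, exits through the other end, or survives. On each class define a map $\Theta$ by $\Theta_k=\tau_k$ for exiting edges and $\Theta_k=\eta_k(T)$ for survivors.

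*The map $\Theta$ is injective.* Take two points of a class with the same image. At each time, corresponding shifts lie in the same interval of monotonicity of the sine. Let $z=\eta-\tilde\eta$ and $f=s-\tilde s$. Then $f_j$ has the sign of $z_j$ on acute edges and the opposite sign on obtuse ones. Since $\dot z=\Delta f$, the quantity

$$Q=\sum_{\text{obtuse}}|z_j|-\sum_{\text{acute}}|z_j|$$

satisfies $\dot Q\ge\sum_j(2|f_j|-|f_{j-1}|-|f_{j+1}|)=0$ almost everywhere. It is continuous at exits, because $z_k(\tau_k)=0$. Thus $\sum|z_j(t)|=Q(t)\le Q(T)\le0$, and the two points coincide.

*Its Jacobian is large.* Discard the null set of trajectories on which two shifts lie in $\pi/2+\pi\mathbb Z$ at once, or one does at time $t$ or $T$. Exits are then distinct and transversal, and $\Theta$ is locally smooth.

For $t'\in[t,T]$, consider the solutions of $\dot z=\Delta(cz)$ that are supported on $B$ at time $t$ and satisfy $z_k(\tau_k)=0$ at all exits up to $t'$. They form a space of dimension at least $|B(t')|$. The same computation gives $Q(t')\ge\sum|z_j(t)|$ on this space. So it is parametrized by the obtuse coordinates at $t'$, and

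$$z_{\text{acute}}=\mathcal R\,z_{\text{obtuse}},\qquad\sum_j|\mathcal R_{jk}|\le1 .$$

Between exits, the obtuse coordinates obey a closed linear system. Its $k$-th diagonal entry is

$$2|c_k|+\sum_{j=k\pm1\text{ acute}}c_j\mathcal R_{jk}\ \ge\ 2|c_k|-1 .$$

The determinant of $z(t)\mapsto(z_k(\min(\tau_k,t')))_{k\in B}$ starts at one and is continuous in $t'$. Between exits it is, by block triangularity, a constant times the Wronskian of that linear system. Also $d\tau_k=-z_k(\tau_k)/\dot\eta_k(\tau_k)$ and $|\dot\eta_k|\le4$. Hence

$$|\det D\Theta|\ge4^{-|B|}\exp\sum_{k\in B}\int_t^{\bar\tau_k}(2|c_k|-1).$$

Change variables on each class. An exiting edge contributes at most $\int_0^\infty(1+\tau)^{-2}d\tau=1$ for each end, and a survivor at most $\pi$. Summing over classes and using (4) proves (A.1), since $2\cdot4\,(2+\pi)<42$.

**Step 2: the sines become small on average.** On the chain, the energy $e(t)=\mathbb E(1-c_0)$ satisfies $\dot e=-D$, so $\int D\le1$. Take any sequence $t\to\infty$ with $tD(t)\to0$. Choose integers $L$ with $t/L^2\to0$ and $L^2D(t)\to0$, and put $a_j=(L-|j|)_+/L^2$.

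Since $\sum|\Delta a_j|=4/L^2$, the sum $\sum a_jy_j(t)$ differs from $\sum a_j\xi_j$ by at most $4t/L^2$. By the ergodic theorem, it tends to zero in probability.

On the other hand, $y_j(t)=(-1)^{n_j}\arcsin s_j(t)$ unless $t<\tau_j<\infty$, an event whose probability tends to zero. For $|j|\le L$ we have $\|s_j-s_0\|_{L^2}\le L\sqrt D\to0$. Moreover $\sum a_j(-1)^{n_j}\to1-2b(\infty)$, where $b(\infty)=\mathbb P(\tau_0=\infty)$. This limit is positive, because $b(0)=1/2$ and an obtuse edge exits with positive probability.

Therefore $s_0(t)\to0$ in probability along every such sequence. For each $\gamma>0$, the times with $tD(t)>\gamma$ have density zero. Hence $T^{-1}\int_0^T\mathbb Es_0^2\to0$.

Apply Jensen's inequality to (A.1) with $t=0$, use $2|c|-1\ge1-2s^2$, and let the ring size tend to infinity. On the chain this gives

$$\mathbb E\int_0^{\bar\tau_0}\Big(1-2s_0^2-\frac2{1+t'}\Big)dt'\le\log42.\tag{A.2}$$

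Dividing by $T\to\infty$ shows that $b(\infty)=0$. Since $e$ is nonincreasing and $e\le\mathbb Es_0^2+2b$, we conclude that $e(t)\to0$.

**Step 3: the mean lifetime is finite.** Fix a small $\gamma$ and a time $t_0$ with $e(t_0)\le\gamma$, and take $L=\sqrt t$. By (3), each $c_j(t_0)$ is within $\gamma$ of a local function of fixed range. Hoeffding's inequality gives $H(t_0)\le C\gamma L$, with $C$ absolute, except with probability $O(e^{-cL})$.

The first inequality in (5) then gives $H\le C\gamma L$ on $[t_0,t]$ and $\int_{t_0}^tF\le C\gamma L$. The second, with Cauchy–Schwarz, gives $\int_{t_0}^ts_0^2\le C\gamma t$. Thus $\mathbb P(\int_0^ts_0^2>t/5)=O(e^{-c\sqrt t})$. Summing over integer times shows that

$$\zeta=\sup_{t\ge0}\Big(2\int_0^ts_0^2-\frac t2\Big)$$

has all moments. Now (A.2) gives $\mathbb E[\bar\tau_0/2-2\log(1+\bar\tau_0)]\le\log42+\mathbb E\zeta$ for every $T$. So $\mathbb E\tau_0<\infty$, and $t\,b(t)\to0$.

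**Step 4: iteration.** Fix $p\ge2$ and a large integer $M$. Let $t$ be a large integer, put $T=Mt$, and take the free ring of size $100T$. By Step 3 and (3), except with probability $O(t^{-\infty})$, every factor in (A.1) is at least $\exp(\bar\tau_k/2-7t)$. By Markov's inequality, their product is at most $e^t$ except with probability $e^{-t}$.

On these events $\frac12T|B(T)|\le7t|B(t)|+t$. Since $B(T)\subset B(t)$, this implies

$$|B(T)|\le\frac{16}M\,|B(t)|.$$

Let $X_t$ be the number of obtuse edges at time $t$ among $t$ consecutive edges of the chain. Split the ring into $100M$ blocks of length $t$. By Section 2.2, outside an exponentially unlikely event, the block counts at time $t$ equal local functions of the initial data. These functions fall into a bounded number of independent classes, and their laws are exponentially close to that of $X_t$. Similarly, $X_T$ can be coupled to be at most $|B(T)|$ outside such an event. The Marcinkiewicz–Zygmund inequality gives

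$$\|X_{Mt}\|_{L^p}\le1600\,\mathbb EX_t+C_pM^{-1/2}\|X_t\|_{L^p}+O(1/t).$$

By Hölder's inequality, $\mathbb EX_t\le(t\,b(t))^{1-1/p}\|X_t\|_{L^p}$, and $t\,b(t)\to0$. Choosing first $M$ and then $t$ large, we get

$$\|X_{Mt}\|_{L^p}\le M^{-1/3}\|X_t\|_{L^p}+O(1/t).$$

So $\|X_t\|_{L^p}=O(t^{-1/3})$ along the powers of $M$. As $X_t$ is an integer, $b(t)\le\mathbb EX_t^p=O(t^{-p/3})$ there. Since $b$ is monotone and $p$ is arbitrary, (6) follows.

## Appendix B

Here we show that at time $T(a)$, with $0<a<a_c$, we have $w_m\le N^{-\beta}$ for all $m\ne m^*$. The absolute errors in (15) are too large for this, so we derive relative ones.

Let $\hat f_n=\langle fe^{-ip_nj}\rangle$ and $|f|_\rho=\sum_ne^{\rho|n|}|\hat f_n|$, with $n\in\mathbb Z_N$ represented by $|n|\le N/2$. For $\rho\ge0$ this norm is submultiplicative. Since $\sqrt{\lambda_n}$ is subadditive, $|\Delta(f^q)|_\rho\le q^2|f|_\rho^{q-1}|\Delta f|_\rho$.

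Take $f=y-\alpha$, which solves $\dot f=\Delta\sin(\alpha+f)$, and put $\rho=(\lambda t-1)/3$. At $t=1/\lambda$, Section 3.2 gives $|f|_0\le CN\|\nabla y\|=o(1)$. While $|f|_\rho\le1$, the Taylor series of the sine and the bound $\lambda_n\ge4|n|\lambda/\pi^2$ give

$$\frac d{dt}|f|_\rho\le\Big(\frac{\pi^2}{12}-\cos\alpha+C|f|_\rho\Big)|\Delta f|_\rho .$$

Hence $|f|_\rho$ remains $o(1)$. At $T(a)$ we have $e^\rho\ge N^{1/7}$, so $|\hat x_n|+|d\hat x_n/dt|/\lambda\le N^{2-|n|/7}$ for $n\neq0$. Using (14) instead when $|n|\le30$, we obtain

$$|\hat x_n|+|d\hat x_n/dt|/\lambda\le N^{-|n|/100}\qquad(|n|\ge2).$$

Write $x_j=\langle x\rangle+\tilde A\cos(p_1j+\tilde\varphi)+h_j$, where $h$ contains the harmonics $|n|\ge2$. By (14), $\tilde A=a+o(1)$, $d\tilde A/dt=-\lambda(a+o(1))$ and $d\tilde\varphi/dt=o(\lambda)$. Use the norm above with $e^\rho=N^{1/200}$. It shows that the Fourier coefficients of $e^{ih}-1$, and their time derivatives divided by $\lambda$, are $O(N^{-(2+|n|)/200})$.

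For $1\le k\le\log N$, convolution with the Bessel expansion gives

$$r_{m^*+k}=\Big|J_k(\tilde A)+\sum_ne_nJ_{k-n}(\tilde A)+O(e^{-N})\Big|,\qquad|e_n|+\frac{|\dot e_n|}\lambda\le C(1+|n|)N^{-(2+|n|)/200}.$$

The $O(e^{-N})$ term collects the aliased Bessel functions, whose orders are at least $N/3$. Its time derivative obeys the same bound.

Since $\tilde A<2$, the power series gives $J_k(\tilde A)\asymp(\tilde A/2)^k/k!$ uniformly in $k\ge0$. Consequently

$$|J_{k-n}|+|J_{k-n}'|\le(Ck)^{|n|+1}J_k .$$

The corrections to $J_k(\tilde A)$ are therefore $o(J_k)$, and their time derivative is $o(\lambda J_k)$. Moreover $J_k'\ge cJ_k$ uniformly in $k\ge1$, because $a<j_k'$ and $J_k'/J_k\to\infty$ as $k\to\infty$. As $\tilde A$ decreases at a rate of order $\lambda$, we get $w_{m^*+k}<0$. The same argument applies to $-k$.

For $\log N<|k|\le N/2$, each term of the convolution has a factor whose index exceeds $\frac12\log N$ in modulus. Thus $r_{m^*+k}=O(N^{-\infty})$, and $|w_{m^*+k}|\le4r_{m^*+k}<N^{-\beta}$. This completes the proof.
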